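\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\e}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\proof{\noindent{\it Proof.}\hskip2mm}
\def\qed{\hfill$\square$\medskip}

\title{Algebraic solutions of $q$-Painlev\'e systems of type $(M,N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
All algebraic solutions of the $q$-Painlev\'e system of type $(M,N)$ are
determined for $q$ not a root of unity. For $M\ge3$ they are, up to
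rescaling of the times, the $q$-Schur function solutions of Kajiwara, Noumi
and Yamada. For $M=2$ there are further families, given by $q$-Schur
functions whose base is a rational power of $q$. The classification for the
$q$-Painlev\'e IV equation and its $A^{(1)}_{2n}$ generalizations follows.
\end{abstract}

\section{Introduction}

Let $N\ge3$, and let $f_j$ and $a_j$ be unknowns and nonzero constants
indexed by $j\in\BZ/N\BZ$. We start from an equation of Kajiwara, Noumi and
Yamada \cite{KNY2}:
\begin{equation}\label{qPA}
\overline{f_j}=a_jf_{j+1}\frac{G_{j+2}}{G_j},\qquad
G_j=1+f_j+f_jf_{j+1}+\cdots+f_j\cdots f_{j+N-2}.
\end{equation}
The independent variable is $x=f_0\cdots f_{N-1}$, and the bar is the shift
$\overline{x}=Qx$ with $Q=a_0\cdots a_{N-1}$. In \cite{KNY3} this equation
was extended to the $q$-Painlev\'e system of type $(M,N)$. That system is a
reduction of the $q$-KP hierarchy with $M$ times, and its flows are
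translations in an affine Weyl group of type
$A^{(1)}_{M-1}\times A^{(1)}_{N-1}$. The same paper attaches a rational
solution to each $N$-reduced chain of partitions.

For $N=3$, (\ref{qPA}) is the $q$-Painlev\'e IV equation. It has solutions
built from continuous $q$-Hermite polynomials and from $q$-Okamoto
polynomials \cite{KNY1}; the monodromy of the latter is studied in \cite{JR}.
For even $N$, solutions in terms of universal characters are given in
\cite{Mas,Tsu}. These works construct solutions, and we know of no proof that
such a list is complete, even for $N=3$. In the differential case, rational
solutions were classified by Murata \cite{Mur} for $P_{\rm IV}$. For the
$A^{(1)}_{2n}$ systems with one time variable this was done by
G\'omez-Ullate, Grandati and Milson \cite{GGM}, using the trivial monodromy
theorems of \cite{Obl,Ves}.

In this paper we determine all algebraic solutions of the system of type
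$(M,N)$, for all $M,N\ge2$ and every $q$ that is not a root of unity
(Theorem \ref{main}). For $M\ge3$ the solutions of \cite{KNY3} are the only
ones, up to rescaling of the times. For $M=2$ there is one family for each
positive $K\in\{N,N-2,\ldots\}$, expressed by $q$-Schur functions with base
$q^{N/K}$; the family of \cite{KNY3} is the case $K=N$. We deduce the exact
condition on the parameters for an algebraic solution to exist, and the
classification for (\ref{qPA}) with $N$ odd.

\section{$q$-Schur functions}

In this section we characterize cycles of $q$-Schur functions by their wave
functions. From now on $M,N\ge2$, and $q\in\BC^*$ is not a root of unity.

Let $T_k$ be the $q$-shift in $t_k$ $(k=1,\ldots,M)$ and $T=T_1\cdots T_M$.
For $n\in\BZ^M$ we write $T^n=T_1^{n_1}\cdots T_M^{n_M}$ and $|n|=\sum n_k$.
The unit vectors are denoted by $\e_k$, and their sum by $\one$.

For a positive integer $L$, let
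$R=\BC[t_1^{\pm1/L},\ldots,t_M^{\pm1/L}]$ and let $F$ be its field of
fractions. Fix extensions of the $T_k$ to $F$. They multiply each $t_i^{1/L}$
by a constant, hence commute, and $T_k^L$ is the $q$-shift in the variable
$t_k^{1/L}$. This has three consequences.
\begin{itemize}
\item An element fixed by a positive power of $T_k$ does not depend on $t_k$.
\item If $T(w)=q^dw$ with $d\in\BZ$, then $w$ is homogeneous of degree $d$.
\item Every prime divisor of $R$ has an infinite orbit under the $T^n$.
Otherwise its generator would be an eigenvector of positive powers of all the
$T_k$, and hence a monomial.
\end{itemize}
For $v\in\BR^M$ let $\ord_v$ be the valuation of $F$ given by
$\ord_v(\sum c_\mu t^\mu)=\min\{\langle v,\mu\rangle: c_\mu\ne0\}$, and put
$\ord_i=\ord_{\e_i}$. The {\it $i$-polar part} of $w\in F$ is the sum of the
terms of negative degree in its Laurent expansion at $t_i^{1/L}=0$. We call
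$w$ {\it $i$-regular} if this part vanishes. The $T_k$ preserve $\ord_v$ and
commute with taking polar parts.

Put $h_k=0$ for $k<0$, and
\begin{equation}
h_k=\sum_{n\in\BZ_{\ge0}^M,\ |n|=k}\ \prod_{i=1}^M
\frac{t_i^{n_i}}{(q;q)_{n_i}},\qquad
E=\sum_{k\ge0}h_k\,(-z)^k,
\end{equation}
so that $T_i(E)=(1+t_iz)E$. The $q$-Schur function of a finite sequence of
integers $\lambda$ is $S_\lambda=S_\lambda(t;q)=\det[h_{\lambda_a-a+b}]$. For
a partition $\lambda$ it is nonzero, since by \cite[I.3, Example 2]{Mac}
\[
S_\lambda(1,0,\ldots,0;q)=q^{\sum(a-1)\lambda_a}
\prod_{\mbox{\scriptsize hook lengths }h}(1-q^h)^{-1}.
\]

A {\it Maya diagram} is a set $Z=\{\lambda_a-a+c: a\ge1\}$, where $\lambda$ is
a partition and $c=\ch Z\in\BZ$ is the charge. We write $S_Z=S_\lambda$. If
$\ch Z=0$, a permutation of rows shows that $S_{(m,\lambda)}=0$ for $m\in Z$
and $S_{(m,\lambda)}=\pm S_{Z\cup\{m\}}$ for $m\notin Z$. For any charge and
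$m\notin Z$, the functions $\tau=S_Z$ and $\tau'=S_{Z\cup\{m\}}$ therefore
satisfy
\begin{equation}\label{deg}
\deg\tau'-\deg\tau=m-\ch Z .
\end{equation}
By \cite[Proposition 2.2]{KNY3} they also satisfy the Hirota--Miwa equation
\[
t_iT_i(\tau)T_k(\tau')-t_kT_k(\tau)T_i(\tau')=(t_i-t_k)T_iT_k(\tau)\,\tau'.
\]
Hence, for $\sigma=\tau'/\tau$, $\eta_i=T_i(\sigma)/(t_i\sigma)$ and $i\ne k$,
\begin{equation}\label{HM}
\eta_i-\eta_k=U_{ik}[\tau],\quad
\frac{T_k(\eta_i)}{\eta_i}=\frac{U_{ik}[\tau']}{U_{ik}[\tau]},\quad
U_{ik}[\tau]:=\Bigl(\frac1{t_i}-\frac1{t_k}\Bigr)
\frac{\tau\,T_iT_k(\tau)}{T_i(\tau)T_k(\tau)}.
\end{equation}

Following \cite{CGGM,GGM}, a {\it Maya cycle of shift $K>0$} is a sequence of
Maya diagrams $(Z_j)_{j\in\BZ}$ with $Z_{j+N}=Z_j+K$, in which $Z_{j+1}$
arises from $Z_j$ by adding or removing one integer $m_j$. We put $\ep_j=1$ if
$m_j$ is added and $\ep_j=-1$ if it is removed. Then
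$K=\ep_0+\cdots+\ep_{N-1}$. The partitions of the cycles with $K=N$ are
precisely the $N$-reduced chains of \cite{KNY3}. For any sequence of signs we
use the notation
\[
(j^-,j^+)=(j,j+1)\ \mbox{ if }\ep_j=1,\qquad
(j^-,j^+)=(j+1,j)\ \mbox{ if }\ep_j=-1.
\]

A series $\omega=\sum_{l\ge0}w_lz^{-l}$ over $F$ is called {\it admissible} if
$w_0=1$, $T(w_l)=q^{-l}w_l$, and all the $w_l$ have a common denominator in
$R$. An admissible $\omega$ is called a {\it wave function} if there is an
admissible $\omega^*$ such that
\begin{equation}\label{bil}
\Res\ z^{|n|}\,T^n(\omega)\,\omega^*=0\qquad(n\in\BZ_{\ge0}^M),
\end{equation}
where $\Res$ is the coefficient of $z^{-1}$. This is a form of the bilinear
identity of KP theory \cite{DJKM}.

\begin{prop}\label{cycle}
Let $\ep_j=\pm1$, $\eta_{k,j}\in F$ and wave functions $\omega_j$ be
$N$-periodic in $j$, with $K=\ep_0+\cdots+\ep_{N-1}>0$. Suppose that, for all
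$i,j,k$,
\begin{equation}\label{edge}
zT_k(\omega_{j^-})=\eta_{k,j}\,\omega_{j^-}+z\,\omega_{j^+},\qquad
\ord_i(t_k\eta_{k,j})=0.
\end{equation}
Then there are $c_1,\ldots,c_M\in\BC^*$ and a Maya cycle $(Z_j)$ with signs
$\ep_j$ such that
\begin{equation}\label{eta}
\eta_{k,j}=\frac1{c_kt_k}
\Bigl(\frac{T_k(\sigma_j)}{\sigma_j}\Bigr)^{\ep_j},\qquad
\sigma_j=\frac{S_{Z_{j+1}}(c_1t_1,\ldots,c_Mt_M;q)}
{S_{Z_j}(c_1t_1,\ldots,c_Mt_M;q)}.
\end{equation}
\end{prop}

The proof rests on the next lemma. Wave functions that are polynomial in
$z^{-1}$ are familiar from the rational solutions of the KP and $q$-KP
hierarchies \cite{Wil,Ili}; here this property has to be derived. Put
\[
\Xi=\prod_{i=1}^M\sum_{l\ge0}\frac{1}{(q;q)_l}
\Bigl(-\frac{q}{t_iz}\Bigr)^l,\qquad\mbox{so that}\quad
(1+t_iz)\,T_i(\Xi)=t_iz\,\Xi .
\]
Multiplication by $\Xi^{\pm1}$ preserves admissibility.

\begin{lem}\label{schur}
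Let $\omega$ be a wave function, and suppose that the coefficients of
$\phi=\Xi\omega$ are $i$-regular for all $i$. Then $\phi$ is a polynomial in
$z^{-1}$, and there is a unique partition $\lambda$ such that
\begin{equation}\label{phiE}
\phi E=\sum_{m\in\BZ}\frac{S_{(m,\lambda)}}{S_\lambda}\,(-z)^m.
\end{equation}
\end{lem}

\proof
Write $\phi=\sum v_lz^{-l}$ and $\phi^*=\Xi^{-1}\omega^*=\sum v^*_lz^{-l}$. In
terms of the commuting operators $D_k=(1+t_kz)T_k$, equation (\ref{bil}) reads
\begin{equation}\label{bil2}
\Res\ D^n(\phi)\,\phi^*=0\qquad(n\in\BZ_{\ge0}^M).
\end{equation}
Fix $i$ and choose $k\ne i$. For $n=a\e_k$, (\ref{bil2}) expresses
$t_k^av^*_{a+1}$ as a combination of $v^*_0,\ldots,v^*_a$ with $i$-regular
coefficients. So every $v^*_l$ is $i$-regular.

Let $P$ be a polynomial in the $t_i^{1/L}$ which is a common denominator of
all $v_l$ and $v_l^*$. By regularity, $Pv_l$ and $Pv^*_l$ are polynomials. If
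nonzero, they have degree $\deg P-l$. Hence there is an $r$ such that
$v_l=v^*_l=0$ for $l>r$.

We can now expand at $z=0$. Write $E^{-1}=\sum h^*_kz^k$,
$\phi E=\sum_{m\ge-r}\psi_m(-z)^m$ and
$\phi^*E^{-1}=\sum_{m\ge-r}\psi^*_mz^m$, so that
\[
\psi_m=\sum_{l=0}^r(-1)^lv_lh_{m+l},\qquad
\psi^*_m=\sum_{l=0}^rv^*_lh^*_{m+l}.
\]
For $m_0>\cdots>m_r\ge-r$, the determinants $\det[h_{m_a+l}]_{a,l=0}^r$ and
$\det[h^*_{m_a+l}]_{a,l=0}^r$ are the $q$-Schur functions of the partition
$(m_a+a)_a$ and of its conjugate \cite[I.3]{Mac}. They are nonzero, and
$v_0=v_0^*=1$. So at most $r$ of the $\psi_m$, and at most $r$ of the
$\psi^*_m$, vanish for $m\ge-r$.

Since $D^n(\phi)E=T^n(\phi E)$ and $T(\psi_m)=q^m\psi_m$, the case $n=a\one$
of (\ref{bil2}) gives
\[
\sum_{m=-r}^{r-1}(-1)^mq^{am}\,\psi_m\psi^*_{-1-m}=0\qquad(a\ge0).
\]
The $q^m$ are distinct, so each of these $2r$ products vanishes. It follows
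that exactly $r$ of the $\psi_m$ $(m\ge-r)$ are zero. Write their indices as
$\lambda_a-a$ $(a=1,\ldots,r)$ with a partition $\lambda$.

The rows of the determinant $S_{(m,\lambda)}$ are $(h_{m+l})_{l=0}^r$ and
$(h_{\lambda_a-a+l})_{l=0}^r$. Add $(-1)^lv_l$ times column $l$ to column $0$,
for $l=1,\ldots,r$. That column becomes $(\psi_m,0,\ldots,0)$, so
$S_{(m,\lambda)}=\psi_mS_\lambda$. Finally, $\lambda$ is determined by the set
$\{m\in\BZ:\psi_m=0\}$, which is its Maya diagram of charge $0$.
\qed

\noindent{\it Proof of Proposition \ref{cycle}.}\hskip2mm
We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $\xi_j\in F$ be $N$-periodic and homogeneous of degree $-l$.
If $T_k(\xi_{j^-})-\xi_{j^+}$ is $i$-regular for all $j$ and all $k\ne i$,
then the $i$-polar part of $\xi_j$ is $\alpha t_i^{-l}$, with $\alpha\in\BC$
independent of $j$.
\end{itemize}
Indeed, the polar parts satisfy $\pi_{j+1}=T_k^{\ep_j}(\pi_j)$, and hence
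$T_k^K(\pi_j)=\pi_j$, for all $k\ne i$. So they depend on $t_i$ only, and then
$\pi_{j+1}=\pi_j$.

Let $w_{1,j}$ be the coefficient of $z^{-1}$ in $\omega_j$. By (\ref{edge}),
$\eta_{k,j}=T_k(w_{1,j^-})-w_{1,j^+}$. Thus $(*)$ applies to $w_{1,j}$, and
the $i$-polar part of $\eta_{i,j}$ is $(q^{-1}-1)\alpha/t_i$. It is nonzero
because $\ord_i\eta_{i,j}=-1$, and we write it as $1/(c_it_i)$. Taking
$c_it_i$ as the new variable $t_i$, we may assume that $\eta_{i,j}-t_i^{-1}$
is $i$-regular.

Put $\phi_j=\Xi\omega_j=\sum v_{l,j}z^{-l}$. Then (\ref{edge}) becomes
\begin{equation}\label{edge2}
(1+t_kz)T_k(\phi_{j^-})=t_k\eta_{k,j}\,\phi_{j^-}+t_kz\,\phi_{j^+},
\end{equation}
that is,
\[
T_k(v_{l+1,j^-})-v_{l+1,j^+}=\eta_{k,j}v_{l,j^-}-t_k^{-1}T_k(v_{l,j^-}).
\]
We show by induction on $l$ that all $v_{l,j}$ are $i$-regular. Assume this
for $l$. For $k\ne i$ the right-hand side is $i$-regular, so by $(*)$ the
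$i$-polar part of $v_{l+1,j}$ is $\alpha t_i^{-l-1}$. For $k=i$ the left-hand
side then has polar part $(q^{-l-1}-1)\alpha t_i^{-l-1}$. The right-hand side
has $\ord_i\ge-1$, and is $i$-regular if $l=0$. Hence $\alpha=0$.

Lemma \ref{schur} now applies to each $\omega_j$. Write
$\phi_jE=\sum\psi_{m,j}(-z)^m$. The sets $X_j=\{m:\psi_{m,j}=0\}$ form an
$N$-periodic sequence of Maya diagrams of charge $0$. By (\ref{edge2}),
\[
T_k(\psi_{m,j^-})=t_k\eta_{k,j}\,\psi_{m,j^-}-t_k\,\psi_{m-1,j^+}.
\]
Hence $X_{j^-}\subset X_{j^+}+1$. The charges differ by one, so the larger set
has exactly one additional element $m$. For this $m$ we have
$t_k\eta_{k,j}=T_k(\psi_{m,j^-})/\psi_{m,j^-}$, and
$\psi_{m,j^-}=\pm S_{X_{j^+}}/S_{X_{j^-}}$ by (\ref{phiE}). So (\ref{eta})
holds for the Maya cycle $Z_j=X_j+d_j$, where $d_0=0$ and
$d_{j+1}=d_j+\ep_j$.
\qed

\section{Dressing of $q$-Painlev\'e systems}

The $q$-Painlev\'e system of type $(M,N)$ is the following system for unknowns
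$y_{i,j}$ $(i=1,\ldots,M,\ j\in\BZ)$:
\begin{equation}\label{sys}
\begin{gathered}
T_k(y_{i,j})=y_{i,j}\,\frac{y_{i,j+1}-y_{k,j+1}}{y_{i,j}-y_{k,j}}
\qquad(i\ne k),\\
y_{i,j+N}=y_{i,j},\qquad T(y_{i,j})=q^{-1}y_{i,j}.
\end{gathered}
\end{equation}
The three conditions are the $q$-KP hierarchy, the $N$-reduction and the
similarity condition. The variables of \cite{KNY3} are $u_{i,j}=t_iy_{i,j}$,
and the Weyl group acts there on $x_{i,j}=T_{i+1}\cdots T_M(y_{i,j})$.

An {\it algebraic solution} is a solution with $y_{i,j}\ne0$ and
$y_{i,j}\ne y_{k,j}$ $(i\ne k)$ in an algebraic extension field of
$\BC(t)=\BC(t_1,\ldots,t_M)$, to which the $T_k$ are extended as commuting
automorphisms. In such a field an element fixed by all $T_k$ lies in $\BC$,
since the coefficients of its minimal polynomial are fixed. Taking the product
of (\ref{sys}) over $j$, we therefore get
\begin{equation}\label{prod}
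y_{i,1}\cdots y_{i,N}\in\BC^*\,t_i^{-N}.
\end{equation}
In the rest of this section $y$ is an algebraic solution. The next lemma
adapts a ramification argument that is standard in one variable.

\begin{lem}\label{puiseux}
The field $\BC(t,y)$ is stable under the $T_k^{\pm1}$. It embeds over
$\BC(t)$ into $F$ for some $L$, compatibly with suitable extensions of the
$T_k$.
\end{lem}

\proof
By (\ref{sys}) and induction on the size of a set $J\not\ni i$, the element
$(\prod_{k\in J}T_k)(y_{i,j})$ lies in $\BC(t,y)$. By the similarity
condition, so does $\alpha_j=T_i^{-1}(y_{i,j})$. For $k\ne i$ put
$d_j=T_i^{-1}(y_{i,j}-y_{k,j})$. Applying $T_i^{-1}$ to the equation for
$T_i(y_{k,j})$ gives
\[
\alpha_j\,d_j^{-1}-y_{k,j}\,d_{j+1}^{-1}=1\qquad(j\in\BZ/N\BZ).
\]
This linear system has determinant $\prod_j\alpha_j-\prod_jy_{k,j}$, which is
nonzero by (\ref{prod}). So $d_j\in\BC(t,y)$, and $T_i^{-1}$ maps $\BC(t,y)$
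into itself. It is onto, because it preserves the degree over $\BC(t)$.

The prime divisors of $(\BC^*)^M$ that ramify in $\BC(t,y)$ form a finite set
stable under the $T_k$. All orbits are infinite, so this set is empty. By
purity of the branch locus \cite[X, 3.1]{SGA}, the normalization of
$(\BC^*)^M$ in $\BC(t,y)$ is an unramified covering. It is thus dominated by
the $L$-th power map for some $L$. The $T_k$ extend to $F$, since $F$ is
obtained by adjoining all $L$-th roots of the $t_i$.
\qed

Consider the $\BZ\times\BZ$ matrices $\Lambda=(\delta_{j+1,j'})$ and
$B_k=\diag(y_{k,j})_{j\in\BZ}+\Lambda$. By (\ref{sys}),
$T_k(B_i)B_k=T_i(B_k)B_i$. So there are monic polynomials $B^{(n)}$ in
$\Lambda$ of degree $|n|$, for $n\in\BZ_{\ge0}^M$, such that
\[
B^{(\e_k)}=B_k,\qquad B^{(n+n')}=T^n(B^{(n')})\,B^{(n)}.
\]
A {\it dressing matrix} is a matrix
$W=\sum_{l\ge0}\diag(w_{l,j})_{j\in\BZ}\,\Lambda^{-l}$ over $F$ with
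\begin{equation}\label{sato}
w_{0,j}=1,\qquad T(w_{l,j})=q^{-l}w_{l,j},\qquad T_k(W)\Lambda=B_kW,
\end{equation}
such that all entries of $W$ and $W^{-1}$ have a common denominator. It
satisfies
\begin{equation}\label{Bn}
B^{(n)}=T^n(W)\,\Lambda^{|n|}\,W^{-1}.
\end{equation}
The rows $\omega_j=\sum_lw_{l,j}z^{-l}$ of a dressing matrix satisfy
\begin{equation}\label{rows}
zT_k(\omega_j)=y_{k,j}\,\omega_j+z\,\omega_{j+1}.
\end{equation}
They are wave functions, with
$\omega^*_j=\sum_l(W^{-1})_{j-1+l,\,j-1}\,z^{-l}$. Indeed, the residue in
(\ref{bil}) is the $(j,j-1)$ entry of (\ref{Bn}), and $B^{(n)}$ is upper
triangular. These remarks do not use periodicity in $j$.

\begin{prop}\label{dress}
Every algebraic solution has a dressing matrix with $w_{l,j+N}=w_{l,j}$.
\end{prop}

\proof
Let $\theta$ be the automorphism $\Lambda\mapsto q\Lambda$ that fixes diagonal
matrices, so that $\theta(B_k)=qT(B_k)$. Put $A=B^{(\one)}$ and consider the
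equation
\begin{equation}\label{AW}
\theta(W)\Lambda^M=AW,\qquad w_{0,j}=1.
\end{equation}
The coefficient of $\Lambda^{M-l}$ expresses $q^{-l}w_{l,j}-w_{l,j+M}$ in
terms of $A$ and the $w_{l',j'}$ with $l'<l$. On $N$-periodic sequences the
eigenvalues of the shift are roots of unity. Hence (\ref{AW}) has a unique
periodic solution, and its entries are polynomials in those of $A$.

Since $T(B_k)A=T_k(A)B_k$, the matrix $W'=B_kW\Lambda^{-1}$ satisfies
\[
\theta(W')\Lambda^M=T(B_k)\,AW\Lambda^{-1}=T_k(A)\,W'.
\]
So does $T_k(W)$, and uniqueness gives $T_k(W)=W'$. Then
$T(W)=AW\Lambda^{-M}=\theta(W)$. This proves (\ref{sato}), and hence
(\ref{Bn}).

It remains to bound the denominators. The matrix $A$ has finitely many
distinct entries, so $W$ and $W^{-1}$ are regular outside a finite set of
prime divisors of $R$. Let $D$ be any prime divisor. Call $n\in\BZ^M$
{\it good for $D$} if $T^n(W)$, and hence also its inverse, is regular along
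$D$. Good vectors exist, because the orbit of $D$ is infinite. Since
$T(W)=\theta(W)$, adding a multiple of $\one$ preserves goodness. So we can
choose $n,n'\ge0$ such that $-n$ and $n'$ are good. By (\ref{Bn}),
\[
W=T^{-n}(B^{(n)})\,T^{-n}(W)\,\Lambda^{-|n|},\qquad
W^{-1}=\Lambda^{-|n'|}\,T^{n'}(W)^{-1}B^{(n')}.
\]
The matrices $B^{(n)}$ and $B^{(n')}$ have finitely many distinct entries.
Hence the poles of $W$ and $W^{-1}$ along $D$ have bounded order.
\qed

We next determine the growth of $y$. This is where the cases $M=2$ and
$M\ge3$ separate.

\begin{prop}\label{growth}
There are $\mu_{i,j}\in\BQ^M$ such that
$\ord_v(y_{i,j})=\langle v,\mu_{i,j}\rangle$ for all $v\in\BR^M$. If $M\ge3$,
then $\mu_{i,j}=-\e_i$. If $M=2$, there are $N$-periodic signs $\ep_j$ with
$K=\ep_0+\cdots+\ep_{N-1}>0$ such that
\[
(\mu_{1,j},\mu_{2,j})=
\begin{cases}(\mu_1,\mu_2)&(\ep_j=1),\\ (\mu_2,\mu_1)&(\ep_j=-1),\end{cases}
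\qquad \mu_i=\frac{N-K}{2K}\,\one-\frac NK\,\e_i .
\]
\end{prop}

\proof
We first find $\chi_j\in F^*$ such that
\begin{equation}\label{cob}
y_{k,j}\in\BC^*\,t^{\mu_{k,j}}\,T_k(\chi_j)/\chi_j .
\end{equation}
(In the language of the Ore--Sato theorem, cf.\ \cite{Sab}, no $q$-gamma
factors occur.) Let $\beta_{n,j}$ be the $j$-th diagonal entry of $B^{(n)}$.
Suppose that $0\le n\le n'$ are both good for $D$. Then
\[
T^n(B^{(n'-n)})=T^{n'}(W)\,\Lambda^{|n'-n|}\,T^n(W)^{-1}
\]
is regular along $D$. Its diagonal entries are $\beta_{n',j}/\beta_{n,j}$, and
their product over a period is a unit of $R$ by (\ref{prod}). So each of them
has order $0$ along $D$. Any two good vectors lie below a third one, and
therefore $\ord_D\beta_{n,j}$ is the same for all good $n\ge0$. This order
vanishes for all but finitely many $D$, since $n=0$ is then good. As $R$ is
factorial, there is $\chi_j\in F^*$ with $\ord_D\chi_j=-\ord_D\beta_{n,j}$ for
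every $D$ and every $n\ge0$ good for $D$.

Let $n\ge\e_k$ be good for $D$. Then $n-\e_k$ is good for the divisor with
valuation $\ord_D\circ T_k$. Since
$\beta_{n,j}=T_k(\beta_{n-\e_k,j})\,y_{k,j}$, we get
\[
\ord_DT_k(\chi_j)=-\ord_DT_k(\beta_{n-\e_k,j})=\ord_D\chi_j+\ord_Dy_{k,j}.
\]
The units of $R$ are monomials, so (\ref{cob}) holds. The first assertion
follows, and (\ref{prod}) gives
\begin{equation}\label{sum}
\mu_{i,1}+\cdots+\mu_{i,N}=-N\e_i .
\end{equation}

Fix $i\ne k$. By (\ref{sys}), $\delta(v)=\ord_v(y_{i,j}-y_{k,j})$ does not
depend on $j$. Take $v$ with $\BQ$-linearly independent coordinates. Whenever
$\mu_{i,j}\ne\mu_{k,j}$, the smaller of $\langle v,\mu_{i,j}\rangle$ and
$\langle v,\mu_{k,j}\rangle$ is $\delta(v)$, and the larger is $-\delta(-v)$.
By (\ref{sum}) this happens for some $j$, so $\delta(v)<-\delta(-v)$. An
equality $\mu_{i,j}=\mu_{k,j}$ for another $j$ would give
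$\delta(v)\ge\langle v,\mu_{i,j}\rangle\ge-\delta(-v)$, which is impossible.
Hence $\{\mu_{i,j},\mu_{k,j}\}$ is a two-element set independent of $j$.

If $M\ge3$, take distinct $i,k,k'$. Then $\mu_{i,j}$ is the only common
element of $\{\mu_{i,j},\mu_{k,j}\}$ and $\{\mu_{i,j},\mu_{k',j}\}$. It is
therefore independent of $j$, and equals $-\e_i$ by (\ref{sum}).

If $M=2$, call the two elements $\mu_1,\mu_2$, and define $\ep_j$ as in the
statement. Then (\ref{sum}) gives $\mu_1+\mu_2=-\one$ and
$K(\mu_1-\mu_2)=N(\e_2-\e_1)$. So $K\ne0$, and we make $K>0$ by exchanging the
labels if necessary.
\qed

\section{The classification}

We first write down the solutions. Let $(Z_j)$ be a Maya cycle of shift $K$,
where $K=N$ if $M\ge3$, and let $c_1,\ldots,c_M\in\BC^*$. Choose a root
$q^{1/K}$, and let $T_k$ multiply $t_k^{1/K}$ by $q^{1/K}$ and fix the other
$t_i^{1/K}$. Put
\begin{equation}\label{sp}
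p=q^{N/K},\qquad s_i=c_it_i^{N/K},\qquad
\sigma_j=\frac{S_{Z_{j+1}}(s;p)}{S_{Z_j}(s;p)}.
\end{equation}
Let $\nu=(N-K)/2$ be the number of minus signs in a period, and put
\begin{equation}\label{g}
\kappa=q^{\nu/K},\quad g_0=(t_1t_2)^{\nu/K},\quad
g_{j+1}=\begin{cases}\kappa\,g_j&(\ep_j=1),\\
\kappa p^{-1}g_j&(\ep_j=-1).\end{cases}
\end{equation}
Then $p=q\kappa^2$, $T_k(g_j)=\kappa g_j$ and $g_{j+N}=g_j$. We define
\begin{equation}\label{sol}
y_{i,j}=\frac{g_j}{s_i}\,\frac{T_i(\sigma_j)}{\sigma_j}\quad(\ep_j=1),
\qquad
y_{i,j}=-\frac{g_j}{s_{3-i}}\,\frac{T_{3-i}^{-1}(\sigma_j)}{\sigma_j}
\quad(\ep_j=-1).
\end{equation}
The second formula occurs only for $M=2$. For $K=N$ we have $p=q$, $g_j=1$ and
$s_i=c_it_i$, and (\ref{sol}) is the rational solution of \cite{KNY3} with
rescaled times.

\begin{thm}\label{main}
Let $M,N\ge2$, and let $q$ not be a root of unity. Up to isomorphism of
difference fields over $\BC(t)$, the algebraic solutions of the $q$-Painlev\'e
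system of type $(M,N)$ are exactly the functions $(\ref{sol})$. Here $(Z_j)$
runs over the Maya cycles of shift $N$ if $M\ge3$, and over the Maya cycles of
all shifts $K>0$ if $M=2$. In particular, for $M\ge3$ every algebraic solution
is rational.
\end{thm}

For $M=2$ the proof needs a change of variables. Call a pair of nonzero
elements $(y_1,y_2)$ a {\it step from $V$ to $V'$} if $V,V'\ne0$ and
\[
y_1-y_2=V,\qquad \frac{T_2(y_1)}{y_1}=\frac{T_1(y_2)}{y_2}=\frac{V'}{V}.
\]
The first line of (\ref{sys}) says that each $(y_{1,j},y_{2,j})$ is a step
from $V_j$ to $V_{j+1}$, for some sequence $V_j$. Suppose that
$T(y_i)=q^{-1}y_i$ and $T_k(g)=\kappa g\ne0$. By direct substitution, the
following are equivalent:
\begin{itemize}
\item $(y_1,y_2)$ is a step from $V$ to $V'$;
\item $(y_1/g,\,y_2/g)$ is a step from $V/g$ to $V'/(\kappa g)$;
\item $(-T_1(y_2),-T_2(y_1))$ is a step from $V'$ to $q^{-1}V$.
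\end{itemize}
Given periodic signs with $K>0$, we put $U_j=V_j/g_j$ and
\begin{equation}\label{flip}
(\eta_{1,j},\eta_{2,j})=
\begin{cases}
g_j^{-1}\,(y_{1,j},\,y_{2,j})&(\ep_j=1),\\
-g_{j+1}^{-1}\,(T_1(y_{2,j}),\,T_2(y_{1,j}))&(\ep_j=-1).
\end{cases}
\end{equation}
Note that $q\kappa g_{j+1}=g_j$ when $\ep_j=-1$. Hence (\ref{sys}) is
equivalent to
\begin{equation}\label{zigzag}
\begin{gathered}
(\eta_{1,j},\eta_{2,j})\mbox{ is a step from $U_{j^-}$ to $U_{j^+}$},\\
\eta_{k,j+N}=\eta_{k,j},\qquad T(\eta_{k,j})=p^{-1}\eta_{k,j}.
\end{gathered}
\end{equation}
In the same variables, (\ref{sol}) reads
\begin{equation}\label{sol2}
\eta_{k,j}=s_k^{-1}\bigl(T_k(\sigma_j)/\sigma_j\bigr)^{\ep_j}.
\end{equation}

Now let $y$ be an algebraic solution with $M=2$, and use the signs given by
Proposition \ref{growth}. Take $L$ divisible by $2K$. The elements
$t_1y_{i,j}$ are fixed by $T$, so they are rational in $(t_1/t_2)^{1/L}$, and
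$T_2$ acts on them as $T_1^{-1}$. Let $q^{1/L}$ be the constant by which $T_1$
multiplies $(t_1/t_2)^{1/L}$. Without changing the action on $\BC(t,y)$, we
may then assume that $T_k$ multiplies $t_k^{1/L}$ by $q^{1/L}$ and fixes the
other variable. With $s_i=t_i^{N/K}$, Section 2 applies to the same $R$ and
$F$, with $(s,p)$ in place of $(t,q)$.

\begin{lem}\label{two}
There are wave functions $\omega_j=\omega_{j+N}$ for $(s,p)$ such that
\[
zT_k(\omega_{j^-})=\eta_{k,j}\,\omega_{j^-}+z\,\omega_{j^+}\qquad(k=1,2).
\]
\end{lem}

\proof
Let $\Omega_j$ be the set of series $\omega=1+\sum_{l\ge1}w_lz^{-l}$ over $F$
with
\[
T(w_l)=p^{-l}w_l,\qquad z(T_1-T_2)\,\omega=U_j\,\omega .
\]
It is closed under $z^{-1}$-adic limits. Put $\zeta=(s_1s_2)^{-1/2}$, so that
$T_k(\zeta)=p^{-1/2}\zeta$. If $w$ is the difference of the coefficients at
the first place $l$ where two elements of $\Omega_j$ differ, then $w/\zeta^l$
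is fixed by $T_1T_2$ and $T_1T_2^{-1}$. It is therefore a constant $\gamma$.
We call $\gamma(\zeta/z)^l$ the {\it leading difference} of the two elements.

Fix $j_0$. We construct all elements of $\Omega_{j_0}$. Put
$\hat g_j=\kappa^{j-j_0}g_{j_0}$, so that $T_k(\hat g_j)=\hat g_{j+1}$. Let
$\hat W$ be obtained from the matrix $W$ of Proposition \ref{dress} by
replacing $w_{l,j}$ with $w_{l,j}/(\hat g_{j-1}\cdots\hat g_{j-l})$. This is
conjugation by a diagonal matrix of units of $R$. The last equation in
(\ref{sato}) reads $T_k(w_{l+1,j})-w_{l+1,j+1}=y_{k,j}w_{l,j}$, so $\hat W$ is
a dressing matrix, with base $p$, for $y_{k,j}/\hat g_j$. For $\gamma_0=1$ and
arbitrary $\gamma_1,\gamma_2,\ldots\in\BC$, the matrix
\[
C=\sum_{l\ge0}\gamma_l\,\zeta^l\diag(p^{-jl/2})_{j\in\BZ}\,\Lambda^{-l}
\]
satisfies $T_k(C)\Lambda=\Lambda C$, and $C^{\pm1}$ have entries in $R$. So
$\hat WC$ is again a dressing matrix. Its row $j_0$ is a wave function, and
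lies in $\Omega_{j_0}$ by (\ref{rows}). The $l$-th coefficient of this row is
$p^{-j_0l/2}\gamma_l\zeta^l$ plus terms that involve only
$\gamma_0,\ldots,\gamma_{l-1}$. By choosing the $\gamma_l$ successively we
thus obtain every element of $\Omega_{j_0}$. Hence each $\Omega_j$ is nonempty
and consists of wave functions, and any of its elements can be changed by any
prescribed leading difference.

For $\omega\in\Omega_{j^-}$ the series
\[
\omega'=\Delta_j(\omega)=T_k(\omega)-z^{-1}\eta_{k,j}\,\omega
\]
does not depend on $k$. Omitting the index $j$, we have
\begin{align*}
z(T_1-T_2)\,\omega'&=T_2(\eta_1)T_2(\omega)-T_1(\eta_2)T_1(\omega)\\
&=\bigl(T_2(\eta_1)-T_1(\eta_2)\bigr)\,\omega'
+z^{-1}\bigl(T_2(\eta_1)\eta_2-T_1(\eta_2)\eta_1\bigr)\,\omega,
\end{align*}
which equals $U_{j^+}\omega'$ by (\ref{zigzag}). So $\Delta_j$ maps
$\Omega_{j^-}$ to $\Omega_{j^+}$. It multiplies a leading difference of order
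$l$ by $p^{-l/2}$. Hence it is injective, and it is surjective by successive
approximation.

The map $\Theta=\Delta_{N-1}^{\ep_{N-1}}\cdots\Delta_0^{\ep_0}$ from
$\Omega_0$ to $\Omega_N=\Omega_0$ multiplies a leading difference of order $l$
by $p^{-Kl/2}\ne1$. Suppose that $\Theta(\omega)-\omega$ begins with
$\gamma(\zeta/z)^l$. Changing $\omega$ by the leading difference
$\gamma(1-p^{-Kl/2})^{-1}(\zeta/z)^l$ removes this term. In the limit we get a
fixed point $\omega_0$ of $\Theta$, and we put
$\omega_{j+1}=\Delta_j^{\ep_j}(\omega_j)$.
\qed

\noindent{\it Proof of Theorem \ref{main}.}\hskip2mm
The functions $S_{Z_j}$ are nonzero, homogeneous and $N$-periodic in $j$. For
$K=N$, (\ref{HM}) therefore shows that (\ref{sol}) solves (\ref{sys}). For
$M=2$ and any $K$, (\ref{HM}) with $(s,p)$ in place of $(t,q)$ shows that
(\ref{sol2}) satisfies (\ref{zigzag}) with $U_j=U_{12}[S_{Z_j}]$. So
(\ref{sol}) is a solution in all cases.

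Conversely, let $y$ be an algebraic solution, embedded in $F$ by Lemma
\ref{puiseux}. Let $M\ge3$. By (\ref{rows}) and Proposition \ref{growth}, the
rows of the matrix in Proposition \ref{dress} satisfy (\ref{edge}) with
$\ep_j=1$ and $\eta_{k,j}=y_{k,j}$. Proposition \ref{cycle} then gives
(\ref{sol}) with $K=N$.

Let $M=2$. By Proposition \ref{growth} and (\ref{flip}),
$\ord_i(s_k\eta_{k,j})=0$ for all $i,j,k$. Together with Lemma \ref{two}, this
is the hypothesis of Proposition \ref{cycle} for $(s,p)$. Its conclusion is
(\ref{sol2}), once the constants $c_i$ are absorbed into $s_i$.
\qed

We now determine the parameters for which these solutions exist. For a
solution of (\ref{sys}) put
\begin{equation}
b_j=t_1\cdots t_M\prod_{i=1}^MT_{i+1}\cdots T_M(y_{i,j}),\qquad
a_j=\frac{b_j}{q\,b_{j+1}}.
\end{equation}
The diagonal part of $T(B_k)A=T_k(A)B_k$ shows that these are fixed by all
$T_k$.

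Call a sequence of integers $(m_j)_{j\in\BZ}$ {\it $K$-odd} if
$m_{j+N}=m_j+K$ and each residue class modulo $K$ occurs an odd number of
times among $m_0,\ldots,m_{N-1}$. As in \cite{GGM}, such sequences correspond
bijectively to Maya cycles of shift $K$. Indeed, the indicator function $\chi$
of $Z_0$ has to satisfy
\[
\chi(m-K)\equiv\chi(m)+\#\{0\le j<N:m_j=m\}\pmod 2 .
\]
This has a unique solution that vanishes for large $m$, and that solution
equals $1$ for $m\ll0$ exactly under the parity condition.

\begin{cor}\label{param}
The system of type $(M,N)$ has an algebraic solution with parameters $a_j$ if
and only if
\begin{equation}\label{aj}
a_j=p^{\,m_j-m_{j+1}}
\end{equation}
for a $K$-odd sequence $(m_j)$ and a value $p=(q^{1/K})^N$, where $K=N$ if
$M\ge3$. The $a_j$ determine $K$, $p$, and the Maya cycle up to translation.
For $M\ge3$ the solution is unique up to rescaling of the times.
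\end{cor}

\proof
For $M\ge3$, (\ref{sol}) and (\ref{deg}) give
$b_j=(c_1\cdots c_M)^{-1}q^{m_j-\ch Z_j}$. For $M=2$ they give, for either
sign,
\[
b_j=\kappa\,\frac{t_1t_2\,g_j^2}{s_1s_2}\,p^{\,m_j-\ch Z_j}.
\]
Since $g_{j+1}^2=q^{-1}p^{\ep_j}g_j^2$ and $\ch Z_{j+1}=\ch Z_j+\ep_j$, we
obtain (\ref{aj}) in both cases. The differences $m_j-m_{j+1}$ generate $\BZ$,
so the $a_j$ generate the infinite cyclic group $p^{\BZ}$. The relation
$a_0\cdots a_{N-1}=p^{-K}$ with $K>0$ then determines $p$ and $K$, and
(\ref{aj}) determines $(m_j)$ up to a common shift.
\qed

For example, let $(M,N)=(2,5)$, $K=3$ and $(m_0,\ldots,m_4)=(0,1,2,3,6)$. The
signs are $(1,1,1,-1,1)$, and $(S_{Z_0},\ldots,S_{Z_4})=(h_3,h_2,h_1,1,1)$
with base $p=q^{5/3}$.

We return to equation (\ref{qPA}). By an algebraic solution of it we mean a
solution in a finite difference field extension of $\BC(x)$, with
$f_0\cdots f_{N-1}=x$ and all $G_j\ne0$.

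\begin{cor}\label{odd}
Let $N\ge3$ be odd, and let $Q=a_0\cdots a_{N-1}$ not be a root of unity. Then
$(\ref{qPA})$ has an algebraic solution if and only if $(\ref{aj})$ holds for
some $p\in\BC^*$ and some $K$-odd sequence, $K>0$. The solution is rational in
$x^{1/K}$ and unique up to conjugation. It is given by
$f_j=T_2(y_{1,j})/y_{2,j+1}$ with $y$ as in $(\ref{sol})$ for $M=2$, the bar
being $T_1$.
\end{cor}

\proof
We link the two systems by the relations
\begin{equation}\label{link}
\begin{gathered}
y_{1,j}=(1+r_j)V_j,\qquad y_{2,j}=r_jV_j,\\
1+r_j=f_jr_{j+1},\qquad t_1t_2\,r_j(1+r_j)V_jV_{j+1}=b_j,
\end{gathered}
\end{equation}
where everything is $N$-periodic and nonzero, $b_j\in\BC^*$ and
$T(y_{i,j})=q^{-1}y_{i,j}$. Since $G_j-f_jG_{j+1}=1-x$, the third relation is
equivalent to $r_j=G_j/(x-1)$. Put $\rho_j=t_1t_2\,y_{1,j}T_1(y_{2,j})/b_j$.
The condition $\rho_j=1$ says that $T_1(y_{2,j})=r_jV_{j+1}$, and its image
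under $T_2$ says that $T_2(y_{1,j})=(1+r_j)V_{j+1}$. So (\ref{sys}) holds if
and only if all $\rho_j=1$. Moreover, (\ref{link}) gives
\begin{equation}\label{pairs}
t_1t_2\,y_{2,j}y_{2,j+1}=\frac{b_j}{f_j},\qquad
t_1t_2\,y_{1,j}y_{1,j+1}=b_jf_{j+1}\frac{G_{j+2}}{G_j},
\end{equation}
and hence
\begin{equation}\label{rho}
\rho_j\rho_{j+1}\,T_1(f_j)=a_jf_{j+1}\frac{G_{j+2}}{G_j}.
\end{equation}
An algebraic solution of type $(2,N)$ satisfies (\ref{link}) with
$V_j=y_{1,j}-y_{2,j}$ and $f_j=T_2(y_{1,j})/y_{2,j+1}$. These $f_j$ are
homogeneous of degree $0$, and $x\in\BC^*(t_2/t_1)^N$. By (\ref{rho}) they
form an algebraic solution of (\ref{qPA}).

Conversely, let $f$ be an algebraic solution of (\ref{qPA}). Extend the bar to
an algebraic closure ${\mathcal K}$ of $\BC(x)$, and let $q$ be the constant
by which it multiplies $x^{-1/N}$. Then $q^N=Q^{-1}$. Adjoin an indeterminate
$t_2$ and put $t_1=x^{-1/N}t_2$. Let $T_1$ and $T_2$ act on ${\mathcal K}$ as
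the bar and its inverse, with $T_1(t_2)=t_2$ and $T_2(t_2)=qt_2$. Choose
periodic $b_j\in\BC^*$ with $a_j=b_j/(qb_{j+1})$. Since $N$ is odd,
(\ref{link}) can be solved for periodic $V_j\in t_2^{-1}{\mathcal K}$ by
taking one square root.

By (\ref{rho}), $\rho_j\rho_{j+1}=1$, so all $\rho_j$ equal the same sign
$\rho$. By (\ref{pairs}), $\Pi=y_{2,1}\cdots y_{2,N}$ satisfies
$\Pi^2=t_2^{-2N}b_1\cdots b_N$, so it is fixed by $T_1$. Also
$y_{1,1}\cdots y_{1,N}=x\Pi$. Therefore
$\rho^N=(t_1t_2)^Nx\,\Pi^2/(b_1\cdots b_N)=1$, and $\rho=1$. Thus $f$ comes
from an algebraic solution of type $(2,N)$.

The criterion now follows from Corollary \ref{param}; for a given $p$ one
takes any $N$-th root of $p$ as $q^{1/K}$. By (\ref{sol}), the $f_j$ are
rational functions of $s_2/s_1$ that depend only on $p$ and the cycle, and
their product $x$ is a constant multiple of $(s_2/s_1)^K$. This gives the
remaining assertions.
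\qed

We close with two remarks on (\ref{qPA}). For $N=3$ only $K=1$ and $K=3$
occur. The $q$-Painlev\'e IV equation thus has an algebraic solution exactly
when either all $a_j\in Q^{\BZ}$, or $a_j=p^{n_j}$ with $p^3=Q^{-1}$ and
integers $n_j$ prime to $3$. These are the vertices and the barycenters of the
alcoves, where the $q$-Hermite and $q$-Okamoto solutions of \cite{KNY1} lie.
This is the $q$-analog of the theorem of \cite{Mur}.

For even $N$, Theorem \ref{main} and Corollary \ref{param} hold as stated, but
(\ref{link}) no longer determines $V_j$ from $f_j$. An algebraic solution of
(\ref{qPA}) then need not lift to an algebraic solution of type $(2,N)$. For
instance, the parameters of the solutions in \cite{Mas} contain a free
constant, so by Corollary \ref{param} they have no such lift for generic
values of it. We do not classify the algebraic solutions of (\ref{qPA}) for
even $N$.

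\end{document}
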